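# An elementary proof of the GOE limit for the height of nonintersecting Brownian bridges with a wall

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liechty proved that the maximal height of $N$ nonintersecting Brownian bridges on the half-line has GOE Tracy–Widom fluctuations, whether the wall is absorbing or reflecting. We give a short proof of both cases. The method of images writes the distribution function as $\det(I-A)$, where the entries of the $N\times N$ matrix $A$ are sums of Taylor coefficients of elementary functions. Cauchy's formula on a circle then shows that $A$ is asymptotically a discretization of the kernel $\operatorname{Ai}(x+y+s)$.

## 1. Introduction

### The theorem

Put $\epsilon=1$ for the absorbing wall and $\epsilon=0$ for the reflecting wall, and let $\sigma=(-1)^\epsilon$. With $\phi_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$, a single path has transition density
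$$p_t(x,y)=\phi_t(x-y)+\sigma\phi_t(x+y).$$
For $\mathbf x,\mathbf y$ in the chamber $\{0<x_1<\dots<x_N\}$, set
$$P_t(\mathbf x,\mathbf y)=\det[p_t(x_j,y_l)]_{j,l=1}^N,\qquad 
g_t(\mathbf x)=\prod_{j<l}(x_l^2-x_j^2)\prod_j x_j^\epsilon e^{-x_j^2/2t}.$$
The model of [KIK, L] is the continuous process $\mathbf b=(b_1,\dots,b_N)$ on $[0,1]$, with $\mathbf b(0)=\mathbf b(1)=0$, whose joint density at times $0<t_1<\dots<t_n<1$ is proportional to
$$g_{t_1}(\mathbf x^1)\,P_{t_2-t_1}(\mathbf x^1,\mathbf x^2)\cdots P_{t_n-t_{n-1}}(\mathbf x^{n-1},\mathbf x^n)\,g_{1-t_n}(\mathbf x^n).\tag{1}$$
Its height is $H_N=\max_t b_N(t)$.

Let $q$ be the Hastings–McLeod function, the unique solution of $q''=sq+2q^3$ with $q(s)\sim\operatorname{Ai}(s)$ as $s\to+\infty$. It exists on the whole real line [HM]. The GOE Tracy–Widom distribution function [TW2] is
$$F_1(s)=\exp\Big(-\frac12\int_s^\infty\big(q(x)+(x-s)q(x)^2\big)\,dx\Big).$$

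**Theorem** (Liechty [L, Theorem 1.1]). *For either wall and every $s\in\mathbb R$,*
$$\lim_{N\to\infty}\mathbb P\Big(2^{11/6}N^{1/6}\big(H_N-\sqrt{2N}\big)<s\Big)=F_1(s).$$

### Earlier work

Exact formulas for finite $N$ in the absorbing case were found in [SMCR, KIK, Fe]. Forrester, Majumdar and Schehr [FMS] derived the limit non-rigorously. I know of two proofs that cover both walls.

* Liechty [L] expresses the probability through discrete Gaussian orthogonal polynomials. He finds their double-scaling asymptotics by Riemann–Hilbert analysis with a Painlevé II parametrix, and then integrates a Toda-type equation.
* Nguyen and Remenik [NR2] avoid Riemann–Hilbert problems. They start from the extended Hermite kernels of the process, convert them into the path-integral kernels of [BCR], and pass to a continuum of times. This gives a Fredholm determinant for the law of $H_N$ and a formula for the joint density of the maximum and its location. From the latter they prove the stronger result that the pair converges to the corresponding pair for the Airy$_2$ process minus a parabola. The limiting maximum has a scaled GOE law by [J, CQR].

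As noted in [L], the absorbing case can also be approached through functional convergence to the Airy$_2$ process, using [TW3, CH, J].

For bridges with no wall, the squared height is distributed as the top eigenvalue of a real Wishart matrix, up to scale [NR1]. Rahman [R] recently gave a Fredholm formula for that case whose kernel is a single contour integral, with an integrand closely related to our function $G$ in Section 3.

### What is new

The contribution is the proof, which has two steps.

1. We start, as in [KIK], from a ratio of Karlin–McGregor determinants. We remove the Gaussian factors before letting the endpoints merge. The denominator then becomes diagonal, and the ratio becomes $\det(I-A)$ with explicit entries.
2. We take the scaling limit in the *row and column indices* of $A$. The one estimate this needs at the critical scale follows from $1+x\le e^x$.

Up to diagonal conjugation, $A$ is the matrix of the operator of [NR2] in the Hermite basis, but we derive it directly. The proof uses no orthogonal polynomials, correlation kernels, Riemann–Hilbert problems, Airy process or trace-norm estimates. The final passage from entries to determinants is the standard Hadamard argument, used for example in [BFPS].

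Beyond textbook analysis we use two classical facts.

**The Karlin–McGregor formula** [KM]. Take $N$ independent copies of a one-dimensional diffusion, possibly killed, with transition density $\pi_t$, and start them at $x_1<\dots<x_N$. The sub-probability density that they all survive to time $t$ without meeting, and end at $y_1<\dots<y_N$, is $\det[\pi_t(x_j,y_l)]$.

**The determinantal form of $F_1$** (Sasamoto [S], Ferrari and Spohn [FS]). For all real $s$,
$$F_1(s)=\sum_{n\ge0}\frac{(-1)^n}{n!}\int_{(0,\infty)^n}\det[\operatorname{Ai}(x_a+x_b+s)]_{a,b=1}^n\,d\mathbf x.\tag{2}$$

Identity (2) only translates between two standard descriptions of $F_1$. The appendix includes a short proof of it.

## 2. A finite determinant

Write $[z^n]f$ for the coefficient of $z^n$ in $f$, and put $m_j=2N-2j+\epsilon$ for $1\le j\le N$.

**Proposition 1.** *For every $M>0$ we have $\mathbb P(H_N<M)=\det(I-A)$, where*
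$$A_{jl}=2\sum_{k\ge1}(-\sigma)^{k-1}\,[z^{m_l}]\Big((2k-z)^{m_j}e^{2kM^2(z-k)}\Big),\qquad 1\le j,l\le N.\tag{3}$$

*Proof.* **Reduction to a ratio.** By the method of images, a single path that is also killed at $M$ has transition density
$$p^M_t(x,y)=\sum_{k\in\mathbb Z}(-\sigma)^k\big(\phi_t(x-y-2kM)+\sigma\phi_t(x+y-2kM)\big).$$
Let $0<\tau<1/2$ and $T=1-2\tau$, and condition on $\mathbf b(\tau)=\mathbf x$ and $\mathbf b(1-\tau)=\mathbf y$. By (1) and the Karlin–McGregor formula, the paths on $[\tau,1-\tau]$ are then independent $p$-bridges conditioned not to meet. By the same formula, if $x_N,y_N<M$, they stay below $M$ with probability
$$\frac{\det[p^M_T(x_j,y_l)]}{\det[p_T(x_j,y_l)]}.\tag{4}$$
As $\tau\downarrow0$, the events $\{b_N<M\text{ on }[\tau,1-\tau]\}$ decrease to $\{H_N<M\}$, and $\mathbf b(\tau),\mathbf b(1-\tau)\to0$ almost surely. By bounded convergence, it suffices to show that (4) tends to $\det(I-A)$ as $(T,\mathbf x,\mathbf y)\to(1,0,0)$.

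**Merging the endpoints.** Multiply $p_T(x,y)$ and $p_T^M(x,y)$ by $\sqrt{2\pi T}\,e^{(x^2+y^2)/2T}$, and call the results $f_T$ and $f^M_T$. This does not change the ratio (4). Both functions are entire in $(x,y)$, jointly continuous in $(T,x,y)$, and of parity $\sigma$ in each of $x$ and $y$. So each has the form $(xy)^\epsilon\Phi_T(x^2,y^2)$ with $\Phi_T$ entire.

Put $u_j=x_j^2$ and $v_l=y_l^2$. Taking Newton divided differences in the rows and columns gives, for small $\mathbf x,\mathbf y$,
$$\frac{\det[\Phi_T(u_j,v_l)]}{\prod_{j<l}(u_l-u_j)(v_l-v_j)}
=\det\left[\frac1{(2\pi i)^2}\oint_{|u|=1}\oint_{|v|=1}\frac{\Phi_T(u,v)\,dv\,du}{\prod_{a\le j}(u-u_a)\prod_{b\le l}(v-v_b)}\right].$$
The $(j,l)$ entry on the right tends to $[u^{j-1}v^{l-1}]\Phi_1$. The Vandermonde products and the factors $x_j^\epsilon,y_l^\epsilon$ cancel in (4). After reversing the order of the rows and columns, we find that (4) tends to
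$$\frac{\det\big([x^{m_j}y^{m_l}]f_1^M\big)}{\det\big([x^{m_j}y^{m_l}]f_1\big)},\tag{5}$$
provided the denominator is nonzero.

**Reading off the coefficients.** Since $f_1=e^{xy}+\sigma e^{-xy}$ and $(-1)^{m_j}=\sigma$, the matrix in the denominator is diagonal, with entries $2/m_j!$. For the numerator, pair the images $k$ and $-k$:
$$f_1^M=f_1+\sum_{k\ge1}(-\sigma)^k\big(E_k(x,-y)+E_k(-x,y)+\sigma E_k(x,y)+\sigma E_k(-x,-y)\big),$$
where
$$E_k(x,y)=e^{x(2kM-y)}\,e^{2kMy-2k^2M^2}.$$
Each of the four terms in the bracket has the same coefficient of $x^{m_j}y^{m_l}$. Expanding in $x$ and substituting $y=Mz$ shows that this coefficient is
$$\sigma\,\frac{M^{m_j-m_l}}{m_j!}\,[z^{m_l}]\Big((2k-z)^{m_j}e^{2kM^2(z-k)}\Big).$$
Since $\sigma(-\sigma)^k=-(-\sigma)^{k-1}$, we obtain
$$[x^{m_j}y^{m_l}]f_1^M=\frac2{m_j!}\,M^{m_j-m_l}\,(I-A)_{jl}.$$
The powers of $M$ cancel in the determinant, so (5) equals $\det(I-A)$. $\square$

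For $N=1$, Proposition 1 gives Kolmogorov's law $1-2\sum_{k\ge1}(-1)^{k-1}e^{-2k^2M^2}$ in the reflecting case. In the absorbing case it gives the classical law $1-2\sum_{k\ge1}(4k^2M^2-1)e^{-2k^2M^2}$ of the height of a Brownian excursion.

## 3. The limit of the entries

Fix $s\in\mathbb R$ and put
$$M=\sqrt{2N}+2^{-11/6}N^{-1/6}s,\qquad \delta=(4N)^{-1/3}.$$
Squaring gives
$$2M^2=4N+s_N/\delta,\qquad s_N=s+s^2\delta^2/4\to s.\tag{6}$$
Take $N$ large enough that $M>0$, $2M^2\ge3N$ and $\delta\le1/2$.

View $A$ as a step function of mesh $2\delta$. That is, for $x,y>0$ let
$$K_N(x,y)=\frac{A_{jl}}{2\delta},\qquad j=\Big\lceil \frac x{2\delta}\Big\rceil,\quad l=\Big\lceil \frac y{2\delta}\Big\rceil,$$
with $K_N(x,y)=0$ if $j>N$ or $l>N$. For fixed $x,y$ we have $j,l\le N$ once $N$ is large.

**Proposition 2.** *For all $x,y>0$, $K_N(x,y)\to\operatorname{Ai}(x+y+s)$. Moreover $|K_N(x,y)|\le Ce^{-y/2}$, where $C$ depends only on $s$.*

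*Proof.* We may assume $j,l\le N$, so that $y/2\le\delta l\le N$.

**The terms $k\ge2$ of (3).** On the circle $|z|=1$,
$$|2k-z|^{m_j}\le(2k+1)^{2N}\le e^{2kN},\qquad \big|e^{2kM^2(z-k)}\big|\le e^{-2kM^2}\le e^{-3kN}.$$
By Cauchy's estimate, these terms contribute at most $2\sum_{k\ge2}e^{-kN}\le4e^{-2N}$ to $|A_{jl}|$. Their contribution to $|K_N(x,y)|$ is therefore at most $2\delta^{-1}e^{-N}e^{-y/2}$, and $\delta^{-1}e^{-N}\to0$.

**The term $k=1$.** Apply Cauchy's formula on the circle
$$z=(1-\delta)e^{-i\delta t},\qquad |t|\le\pi/\delta,$$
and write $z=1-\delta\zeta$. By (6), the contribution of this term to $K_N(x,y)$ is exactly
$$\frac1{2\pi}\int_{-\pi/\delta}^{\pi/\delta}G(z)^{2N}\,e^{-s_N\zeta}\,(2-z)^{\epsilon-2j}\,z^{2l-\epsilon}\,dt,
\qquad G(z)=\frac{2-z}{z}\,e^{2(z-1)}.\tag{7}$$

*Pointwise limit.* For fixed $t$ we have $\zeta\to1+it$. Near $w=0$,
$$\log G(1-w)=\log\frac{1+w}{1-w}-2w=\frac23w^3+O(w^5).$$
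Since $4N\delta^3=1$, it follows that $G(z)^{2N}\to e^{(1+it)^3/3}$. Since $2\delta j\to x$ and $2\delta l\to y$,
$$(1+\delta\zeta)^{\epsilon-2j}\,(1-\delta\zeta)^{2l-\epsilon}\to e^{-(x+y)(1+it)}.$$
So the integrand of (7) converges pointwise to the integrand of the Airy integral
$$\operatorname{Ai}(x+y+s)=\frac1{2\pi}\int_{\mathbb R}e^{(1+it)^3/3-(x+y+s)(1+it)}\,dt.\tag{8}$$

*Domination.* Let $r=1-\delta$ and $d=r-\operatorname{Re}z$. Since $1-\cos\theta\ge2\theta^2/\pi^2$ for $|\theta|\le\pi$,
$$d=r(1-\cos\delta t)\ge\delta^2t^2/\pi^2.$$
Also $|2-z|^2=(1+\delta)^2+4d$, and $(1+\delta)^{-2}\le1-\delta$ because $\delta\le1/2$. Hence
$$\left|\frac{G(z)}{G(r)}\right|^2=\Big(1+\frac{4d}{(1+\delta)^2}\Big)e^{-4d}\le e^{4d(1-\delta)}e^{-4d}=e^{-4\delta d}.$$
Raising this to the power $N$ gives
$$|G(z)|^{2N}\le G(r)^{2N}e^{-t^2/\pi^2}.$$
The factor $G(r)^{2N}$ is bounded, since it tends to $e^{1/3}$ by the case $t=0$ above. For the other factors in (7) we use
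$$|\zeta|\le1+|t|,\qquad |2-z|^{\epsilon-2j}\le1,\qquad |z|^{2l-\epsilon}\le(1-\delta)^l\le e^{-y/2}.$$
Thus the integrand is bounded in modulus by $c\,e^{-y/2}e^{c|t|-t^2/\pi^2}$, with $c$ depending only on $s$. Integrating gives the stated bound, and dominated convergence shows that (7) tends to (8). $\square$

## 4. Proof of the theorem

Expand $\det(I-A)$ in principal minors, and write the sums as integrals of step functions. By Proposition 1,
$$\begin{aligned}
\mathbb P(H_N<M)&=\sum_{n\ge0}\frac{(-1)^n}{n!}\sum_{j_1,\dots,j_n=1}^N\det[A_{j_aj_b}]_{a,b=1}^n\\
&=\sum_{n\ge0}\frac{(-1)^n}{n!}\int_{(0,\infty)^n}\det[K_N(x_a,x_b)]_{a,b=1}^n\,d\mathbf x.
\end{aligned}$$
By Proposition 2, the $n$th integrand tends pointwise to $\det[\operatorname{Ai}(x_a+x_b+s)]$. By Hadamard's inequality, its modulus is at most $n^{n/2}C^n\prod_b e^{-x_b/2}$. Since $\sum_n n^{n/2}(2C)^n/n!<\infty$, dominated convergence shows that the series tends to the right side of (2), which is $F_1(s)$. $\blacksquare$

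## Appendix. Proof of identity (2)

This appendix is not new. It combines the computations of [TW1] and [FS].

Call the right side of (2) $D(s)$. Then $D(s)=\det(I-B)$, where $B$ is the symmetric operator on $L^2(0,\infty)$ with kernel $\operatorname{Ai}(x+y+s)$. This kernel and all its derivatives decay faster than exponentially. So $B$ is trace class and smooth in $s$, and the integrations by parts below have no terms at infinity.

By (8) and Hadamard's inequality, the series $D(s)$ converges locally uniformly for complex $s$, so $D$ is entire. The function $F_1$ is real-analytic because $q$ is. It therefore suffices to prove $D=F_1$ for large $s$, where $\|B\|<1/2$.

Primes denote $\partial_s$, and $f\otimes g$ is the operator with kernel $f(x)g(y)$. Put $a(x)=\operatorname{Ai}(x+s)$ and $L=B^2$, so that $L(x,y)=\int_s^\infty\operatorname{Ai}(x+w)\operatorname{Ai}(y+w)\,dw$. This formula and the Airy equation $a''=(x+s)a$ give
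$$L'=(\partial_x+\partial_y)L=-a\otimes a,\qquad [x,L]=a\otimes a'-a'\otimes a.$$
Set
$$R=(I-L)^{-1},\quad Q=Ra,\quad P=Ra',\quad u=\langle Q,a\rangle,\quad v=\langle Q,a'\rangle,\quad \tilde q=Q(0).$$

**Painlevé II.** We have $R'=RL'R=-Q\otimes Q$ and $[x,R]=R[x,L]R=Q\otimes P-P\otimes Q$. Hence
$$Q'=P-uQ,\qquad P'=(x+s-2v)Q+uP,\qquad u'=2v-u^2,$$
and these combine to give $Q''=(x+s-2u')Q$.

Differentiating $Q=a+LQ$ in $x$ and integrating by parts gives
$$(I-L)\,\partial_xQ=a'-ua+\tilde q\,L(\cdot,0).$$
Take the inner product with $Q$. The left side becomes $\langle a,\partial_xQ\rangle=-a(0)\tilde q-v$, and the right side becomes $v-u^2+\tilde q(\tilde q-a(0))$. Thus $u'=-\tilde q^{\,2}$. Setting $x=0$ in the equation for $Q''$ now gives $\tilde q''=s\tilde q+2\tilde q^{\,3}$.

As $s\to\infty$ we have $u\to0$ and
$$\tilde q-\operatorname{Ai}(s)=\langle a,BQ\rangle=O(\|a\|^2)=o(\operatorname{Ai}(s)).$$
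Therefore $\tilde q=q$ and $u=\int_s^\infty q^2$.

**The determinant.** Since $(I-B)^{-1}=R+RB$,
$$(\log D)'=-\operatorname{tr}(B'R)-\operatorname{tr}(RBB').$$
The second trace is $\frac12\operatorname{tr}(RL')=-u/2$. For the first, let $S(x,y)$ be the kernel of $BR$. It is symmetric, $S(0,\cdot)=Q$, and $B'R$ has kernel $\partial_xS$. So
$$\operatorname{tr}(B'R)=\frac12\int_0^\infty\frac{d}{dx}S(x,x)\,dx=-\frac q2.$$
Hence $(\log D)'=\frac12\big(q+\int_s^\infty q^2\big)=(\log F_1)'$. Both $D$ and $F_1$ tend to $1$ at $+\infty$, so $D=F_1$. $\square$

## References

[BCR] A. Borodin, I. Corwin, D. Remenik, Multiplicative functionals on ensembles of non-intersecting paths, *Ann. Inst. H. Poincaré Probab. Statist.* 51 (2015), 28–58.

[BFPS] A. Borodin, P. L. Ferrari, M. Prähofer, T. Sasamoto, Fluctuation properties of the TASEP with periodic initial configuration, *J. Stat. Phys.* 129 (2007), 1055–1080.

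[CH] I. Corwin, A. Hammond, Brownian Gibbs property for Airy line ensembles, *Invent. Math.* 195 (2014), 441–508.

[CQR] I. Corwin, J. Quastel, D. Remenik, Continuum statistics of the Airy$_2$ process, *Comm. Math. Phys.* 317 (2013), 347–362.

[Fe] T. Feierl, The height of watermelons with wall, *J. Phys. A* 45 (2012), 095003.

[FMS] P. J. Forrester, S. N. Majumdar, G. Schehr, Non-intersecting Brownian walkers and Yang–Mills theory on the sphere, *Nucl. Phys. B* 844 (2011), 500–526.

[FS] P. L. Ferrari, H. Spohn, A determinantal formula for the GOE Tracy–Widom distribution, *J. Phys. A* 38 (2005), L557–L561.

[HM] S. P. Hastings, J. B. McLeod, A boundary value problem associated with the second Painlevé transcendent and the Korteweg–de Vries equation, *Arch. Rational Mech. Anal.* 73 (1980), 31–51.

[J] K. Johansson, Discrete polynuclear growth and determinantal processes, *Comm. Math. Phys.* 242 (2003), 277–329.

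[KIK] N. Kobayashi, M. Izumi, M. Katori, Maximum distributions of bridges of noncolliding Brownian paths, *Phys. Rev. E* 78 (2008), 051102.

[KM] S. Karlin, J. McGregor, Coincidence probabilities, *Pacific J. Math.* 9 (1959), 1141–1164.

[L] K. Liechty, Nonintersecting Brownian motions on the half-line and discrete Gaussian orthogonal polynomials, *J. Stat. Phys.* 147 (2012), 582–622; arXiv:1111.4239.

[NR1] G. B. Nguyen, D. Remenik, Non-intersecting Brownian bridges and the Laguerre Orthogonal Ensemble, *Ann. Inst. H. Poincaré Probab. Statist.* 53 (2017), 2005–2029.

[NR2] G. B. Nguyen, D. Remenik, Extreme statistics of non-intersecting Brownian paths, *Electron. J. Probab.* 22 (2017); arXiv:1611.10294.

[R] M. Rahman, The extreme statistics of some noncolliding Brownian processes, arXiv:2604.03206 (2026).

[S] T. Sasamoto, Spatial correlations of the 1D KPZ surface on a flat substrate, *J. Phys. A* 38 (2005), L549–L556.

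[SMCR] G. Schehr, S. N. Majumdar, A. Comtet, J. Randon-Furling, Exact distribution of the maximal height of $p$ vicious walkers, *Phys. Rev. Lett.* 101 (2008), 150601.

[TW1] C. A. Tracy, H. Widom, Level-spacing distributions and the Airy kernel, *Comm. Math. Phys.* 159 (1994), 151–174.

[TW2] C. A. Tracy, H. Widom, On orthogonal and symplectic matrix ensembles, *Comm. Math. Phys.* 177 (1996), 727–754.

[TW3] C. A. Tracy, H. Widom, Nonintersecting Brownian excursions, *Ann. Appl. Probab.* 17 (2007), 953–979.
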